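# Chern classes on subvarieties of a regular variety: a short proof by Poincaré duality

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Cohomology has complex coefficients. Let $B=TU\subset SL_2(\mathbb C)$ be the upper triangular group, with $T$ diagonal and $U$ unipotent. Let $X$ be a smooth projective $B$-variety on which $U$ has a single fixed point $o$. We may assume $n=\dim X>0$. Let $Y\subset X$ be a nonempty closed $B$-stable subvariety, possibly singular or reducible.

A *$B$-bundle* is a $B$-equivariant algebraic vector bundle. Write $C(Y)\subset H^*(Y)$ and $C_T(Y)\subset H_T^*(Y)$ for the subalgebras generated by the ordinary and the $T$-equivariant Chern classes of $B$-bundles on $Y$.

**Theorem.** *The images of $H^*(X)\to H^*(Y)$ and $H_T^*(X)\to H_T^*(Y)$ are $C(Y)$ and $C_T(Y)$ respectively. Moreover, the following are equivalent:*

- (a) *$H^*(X)\to H^*(Y)$ is surjective;*
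- (b) *$H^*(Y)=C(Y)$;*
- (c) *$H_T^*(Y)=C_T(Y)$.*

### Previous work

The equivalence is the main theorem of Carrell and Kaveh [CK]. They also determine the image when $Y$ has no odd cohomology. Their proof is the last link of a chain.

1. Carrell and Lieberman [CL] relate $H^*(X)$ to the zero scheme of a vector field, through a Koszul complex and the degeneration of its spectral sequence.
2. Akyildiz and Carrell [AC] identify $H^*(X)$ with the graded coordinate ring of that scheme and compute the Poincaré polynomial of $X$.
3. Brion and Carrell [BC] deform the scheme to a curve, show that the curve is a reduced complete intersection, and identify its coordinate ring with $H_T^*(X)$ by comparing Hilbert series.
4. Carrell and Kaveh show that Chern classes on $Y$ are regular functions on a subcurve, and apply step 3.

The later treatment I know, by Hausel and Rychlewicz [HR], covers larger groups and also rests on steps 1 and 2. This account and the references are from memory, as I could not search the literature.

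### What is new

**Steps 1–3 are replaced by one short argument, Lemma 3.** We solve a linear system for the desired class on $X$. The matrix is invertible at $v=0$ by Poincaré duality, and the right side is bounded there by Cauchy's formula, so the solution has no pole. The argument needs no zero scheme, Koszul complex, graded coordinates, flatness or Hilbert series. No result about regular varieties is assumed, and the Brion–Carrell isomorphism comes out as a by-product (§4).

We also justify a step that [CK] states without proof, namely that (c) forces the odd cohomology of $Y$ to vanish. This is not formal: $T$ acting on itself has $H_T^*=\mathbb C$ but $H^1\ne0$. A short weight argument in Lemma 4 supplies the step and removes the hypothesis on odd cohomology from the description of the image. Weights are used for nothing else.

Lemma 1 is due to Carrell [C], and the degeneration in its proof is the standard one of Hirschowitz [Hi]. The family of vector fields and the idea of Lemma 2 come from [BC, CK]. Expressing characteristic numbers as residues goes back to [Bo, CL], and I recall that [BC] derives such a formula from its isomorphism. Here the residue formula comes first and produces the cohomology classes.

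## 2. Standard tools

Write $H_T^*(\mathrm{pt})=\mathbb C[v]$, where $v$ is the first Chern class of the character $\operatorname{diag}(t,t^{-1})\mapsto t$. This character extends to $B$, so $v\in C_T(Y)$. We also treat $v$ as a complex variable.

Let $\gamma_p\in\mathbb C[v]$ denote the restriction of a class $\gamma$ to a $T$-fixed point $p$. With $h=\operatorname{diag}(1,-1)$, we have
$$c_k^T(E)_p=\sigma_k(vh\mid E_p),$$
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues.

**Leray–Hirsch.** Homogeneous classes in $H_T^*(Y)$ that lift a basis of $H^*(Y)$ form a $\mathbb C[v]$-basis. In particular, (b) implies (c).

**Localization** ([Hs, Ch. III], [AB]). The restriction $H_T^*(Y)\to H_T^*(Y^T)$ becomes an isomorphism after inverting $v$. If $X^T$ is finite, the Euler classes $\varepsilon_p=\det(vh\mid T_pX)$ are nonzero multiples of $v^n$, and for $\alpha\in H_T^*(X)$,
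$$\int_X\alpha=\sum_{p\in X^T}\frac{\alpha_p}{\varepsilon_p}. \tag{1}$$
The left side is a polynomial in $v$ whose value at $0$ is the ordinary integral.

**Cauchy's residue formula in $n$ variables** ([GH, Ch. 5, §1]). Let $\Phi$ and $g=(g_1,\dots,g_n)$ be holomorphic near a closed ball $D\subset\mathbb C^n$. Suppose that the zeros of $g$ in $D$ are interior and nondegenerate. Then, for a universal constant $\kappa_n$,
$$\sum_{x\in D,\ g(x)=0}\frac{\Phi(x)}{\det g'(x)}
=\kappa_n\int_{\partial D}\frac{\Phi}{|g|^{2n}}\sum_j(-1)^{j-1}\bar g_j\Big(\bigwedge_{i\ne j}d\bar g_i\Big)\wedge dz_1\wedge\dots\wedge dz_n. \tag{2}$$
This is Stokes' theorem together with the Bochner–Martinelli formula at each zero. We use only that the right side is continuous in parameters as long as $g$ has no zero on $\partial D$.

## 3. The proof

Put
$$\xi_v=\begin{pmatrix}v&-2\\0&-v\end{pmatrix},\qquad u_v=\begin{pmatrix}1&1/v\\0&1\end{pmatrix},\qquad\text{so that}\quad \xi_v=u_v(vh)u_v^{-1}\ \text{ for } v\neq0 .$$
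Regard $\xi_v$ as a vector field on $X$. For $v\ne0$ its zero set is $u_vX^T$, while $\xi_0$ vanishes only at $o$. By compactness, any given neighbourhood of $o$ contains $u_vX^T$ for all small $v\neq0$. A projective variety inside a coordinate ball is finite. Hence
$$X^T\text{ is finite, and }u_vp\to o\text{ as }v\to0\text{ for each }p\in X^T.$$
Also $o\in Y$, by Borel's fixed point theorem.

**Lemma 1.** *$H^*(X)=C(X)$, and hence $H_T^*(X)=C_T(X)$.*

*Proof.* Since $X^T$ is finite, $X$ is paved by affine cells [BB], so $H^*(X)$ is spanned by classes of subvarieties $W$. Apply Borel's theorem to the closure of the $B$-orbit of $W$ in the Hilbert scheme. This gives a $B$-stable subscheme $W'$ with $[W']=[W]$.

Like every equivariant coherent sheaf on a smooth projective variety, $\mathcal O_{W'}$ has a finite resolution $E_\bullet$ by equivariant vector bundles [CG, Prop. 5.1.28]. The leading term of $\operatorname{ch}(\mathcal O_{W'})=\sum(-1)^i\operatorname{ch}(E_i)$ is $[W']$ [F, §15.2]. Thus $[W]\in C(X)$. ∎

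**Lemma 2 (from Chern classes to functions).** *For each $\gamma\in C_T(Y)$ there is a function $F$, regular near $(o,0)$ in $X\times\mathbb C$, such that*
$$F(u_vp,v)=\gamma_p(v)\qquad\text{for all }p\in Y^T\text{ and small }v\ne0.$$

*Proof.* It suffices to treat $\gamma=c_k^T(E)$. Trivialize $E$ near $o$. The action $b:E_y\to E_{by}$ is then a matrix $M(b,y)$ of functions regular near $(1,o)$ in $B\times Y$. Extend its entries to functions regular near $(1,o)$ in $B\times X$, and put
$$A(x,v)=\frac{d}{dt}\Big|_{t=0}M(\exp(t\xi_v),x).$$
This is the derivative of $M$ at $b=1$ in the direction $\xi_v$, so it is regular near $(o,0)$.

The point $y=u_vp$ is fixed by $\exp(t\xi_v)$, so $A(y,v)$ is the matrix of $\xi_v$ acting on $E_y$. The isomorphism $u_v:E_p\to E_y$ conjugates this action to that of $vh$ on $E_p$. Take $F=\sigma_k(A)$. ∎

**Lemma 3 (from functions to classes on $X$).** *Let $F$ be regular near $(o,0)$ in $X\times\mathbb C$, and put $f_p(v)=F(u_vp,v)$ for $p\in X^T$. There is a class $\alpha\in H_T^*(X)$ with $\alpha_p=f_p$ at every $p$ for which $f_p$ is a polynomial.*

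*Proof.* By Lemma 1, we can lift a homogeneous basis of $H^*(X)$ to classes $\beta_i\in C_T(X)$ of degrees $2d_i$. By Leray–Hirsch and localization, the matrix $(\beta_{i,p})$ is square and invertible for $v\neq0$. So there are functions $r_i(v)$, holomorphic on a punctured disc about $0$, with
$$f_p=\sum_i r_i\,\beta_{i,p}\qquad(p\in X^T). \tag{3}$$
We show that the $r_i$ are holomorphic at $0$.

Let $F_j$ be a function attached to $\beta_j$ by Lemma 2, applied with $Y=X$. Multiply (3) by $\beta_{j,p}/\varepsilon_p$ and sum over $p$. By (1),
$$\sum_i r_i(v)\int_X\beta_i\beta_j=\sum_{p\in X^T}\frac{(FF_j)(u_vp,v)}{\varepsilon_p(v)}. \tag{4}$$

Fix a small closed coordinate ball $D$ about $o$, and view $\xi_v$ as a map $D\to\mathbb C^n$. For small $v\ne0$ its zeros are the points $u_vp$. Its derivative at $u_vp$ is conjugate to $vh$ acting on $T_pX$, so it has determinant $\varepsilon_p(v)$. The right side of (4) is therefore the sum (2), with $g=\xi_v$ and $\Phi=(FF_j)(\cdot,v)$. It stays bounded as $v\to0$, because $\xi_0$ has no zero on $\partial D$.

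The polynomial matrix $\big(\int_X\beta_i\beta_j\big)$ is invertible at $v=0$, by Poincaré duality. So (4) shows that each $r_i$ is bounded near $0$, and hence is a power series $\sum_{m\ge0}r_{im}v^m$.

Choose $d$ at least as large as the degree of every $f_p$ that is a polynomial, and set
$$\alpha=\sum_{m+d_i\le d}r_{im}v^m\beta_i .$$
Each $\beta_{i,p}$ is a scalar multiple of $v^{d_i}$. By (3), $\alpha_p$ is therefore the Taylor polynomial of order $d$ of $f_p$. It equals $f_p$ whenever $f_p$ is a polynomial. ∎

**Lemma 4.** *Multiplication by $v$ is injective on $C_T(Y)$.*

*Proof.* Consider the Gysin sequence
$$\cdots\to H^{j+1}(Y)\xrightarrow{\ \delta\ }H_T^{j}(Y)\xrightarrow{\ v\ }H_T^{j+2}(Y)\to H^{j+2}(Y)\to\cdots \tag{5}$$
with $j=2k$. If $Y$ has no odd cohomology, as is automatic under (a) or (b), the lemma follows at once.

For general $Y$ we use the basic properties of weights [D, §§8.2, 8.3, 9.1]. In any bounded range of degrees, (5) is the Gysin sequence of the algebraic $\mathbb C^*$-bundle $P\to P/T$, where $P=Y\times(\mathbb C^N\setminus0)$ and $N\gg0$. So $\delta$ is a morphism of mixed Hodge structures of type $(-1,-1)$. Since $Y$ is projective, $H^{2k+1}(Y)$ has weights at most $2k+1$. Thus the image of $\delta$ has weights at most $2k-1$.

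Chern monomials of degree $2k$ are rational classes of type $(k,k)$, so they span a pure substructure of weight $2k$. This meets the image of $\delta$ in zero. ∎

**Proof of the Theorem.** By Lemma 1, the image of $H_T^*(X)$ lies in $C_T(Y)$. Conversely, let $\gamma\in C_T(Y)$. Lemmas 2 and 3 give $\alpha\in H_T^*(X)$ that agrees with $\gamma$ on $Y^T$. By localization, $\gamma-\alpha|_Y\in C_T(Y)$ is killed by a power of $v$. By Lemma 4 it is zero. So the image of $H_T^*(X)$ is $C_T(Y)$.

The forgetful maps $H_T^*(X)\to H^*(X)$ and $C_T(Y)\to C(Y)$ are onto, so the image of $H^*(X)$ is $C(Y)$. This gives (a)⇔(b).

We noted (b)⇒(c) in §2. If (c) holds, then $v$ is injective on $H_T^*(Y)$ by Lemma 4. By (5), the map $H_T^*(Y)\to H^*(Y)$ is then onto, which gives (b). ∎

## 4. A by-product: the curve

The same lemmas recover the description by coordinate rings given in [BC] and [CK]. Their curve is the reduced subvariety
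$$\mathcal Z_Y=\{(o,0)\}\cup\{(u_vp,v):p\in Y^T,\ v\ne0\}\subset X\times\mathbb C .$$

**Corollary.** *Sending $\gamma$ to the function $(u_vp,v)\mapsto\gamma_p(v)$ defines an isomorphism $C_T(Y)\cong\mathbb C[\mathcal Z_Y]$. In particular, $H_T^*(X)\cong\mathbb C[\mathcal Z_X]$.*

*Proof.* Away from $(o,0)$ the curve is a disjoint union of copies of $\mathbb C^*$, on which the function is regular. It extends regularly to $(o,0)$ by Lemma 2. The map is injective by localization and Lemma 4.

A regular function on $\mathcal Z_Y$ is a polynomial in $v$ on each copy of $\mathbb C^*$, since it is bounded as $v\to0$. Near $(o,0)$ it extends to a regular function on an open subset of $X\times\mathbb C$. By Lemma 3 it comes from $\alpha|_Y\in C_T(Y)$ for some $\alpha\in H_T^*(X)$. ∎
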